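\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Matrix cross normed spaces and Schatten norms]
{Hilbertian matrix cross normed spaces and Schatten norms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohta attached a Hilbertian matrix cross normed space $H(\Phi)$ to every
symmetric norming function $\Phi$ and proved that it is an operator space
exactly when $\Phi$ is a Schatten norm. We give a short elementary proof of
both implications. Ruan's direct sum axiom, tested on a rank one map and the
identity, shows that any block of a sequence may be replaced by its norm, and
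this forces $\Phi$ to be an $\ell_p$-norm. The converse is obtained by
restricting a quadratic minimization to block diagonal matrices.
\end{abstract}

\maketitle

\section{Introduction}

Ruan's theorem describes operator spaces by two axioms on their matrix norms,
one for multiplication by scalar matrices and one for direct sums. When the
norms are given by an explicit formula, the first axiom is often immediate and
everything depends on the second. This note concerns a family of matrix norms
on a Hilbert space for which the direct sum axiom singles out the Schatten
classes.

Matrix cross normed spaces (m.c.n.\ spaces), which need not satisfy the direct
sum axiom, were related to operator ideals by Mathes and Paulsen \cite{MP}.
Starting from a formula of Pisier \cite[Theorem 8.4]{P}, Ohta \cite{O}
associated an m.c.n.\ space $H(\Phi)$ with each symmetric norming function
(s.n.\ function) $\Phi$ by putting
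\[
\Big\|\sum_i\xi_i\otimes T_i\Big\|_{H(\Phi)}^2
=\sup_{\|x\|_\Phi\le1}\Big\|\sum_iT_ixT_i^*\Big\|_\Phi .
\]
Here $(\xi_i)$ is an orthonormal basis of $H$ and the $T_i$ are matrices. The
main theorem of that paper \cite[Corollary 5.3]{O} states that
\emph{$H(\Phi)$ is an operator space if and only if $\Phi$ is the Schatten
$p$-norm $\Phi_p$ for some $1\le p\le\infty$.}

The known proof of necessity passes through tensor products. One shows that
$\|x\otimes y\|_\Phi=\|x\|_\Phi\|y\|_\Phi$, and then identifies $\Phi$ from
the asymptotic spectral distribution of $x^{\otimes n}$. The second step is
done by counting eigenvalues in \cite[Theorem 5.2]{O}, and by Cram\'er's large
deviation theorem in the work of Aubrun and Nechita \cite{AN}. For
sufficiency, \cite{O} relies on Pisier's identification of $H(\Phi_p)$ with a
complex interpolation space between the row and column spaces. The closely
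related identity $\|\mathrm{id}\otimes\rho\|_{p\to p}=\|\rho\|_{p\to p}$ for
completely positive maps $\rho$ is proved in \cite{DJKR} with vector valued
Schatten classes, and in \cite[Lemma 11.28]{KLW} with a concavity theorem and
an average over unitaries.

We prove both implications directly. In section \ref{basic} we reduce the
question to the direct sum axiom. In section \ref{schatten} we verify this
axiom for $\Phi_p$, using one scalar integral and the fact that a minimum can
only increase when fewer matrices compete. In section \ref{blocks} we apply
the axiom to a rank one map and the identity map, and find that
\[
\Phi(u)=\Phi(v)\quad\Longrightarrow\quad\Phi(u,w)=\Phi(v,w).
\]
This is Bohnenblust's condition \cite{Bo}. Applied to blocks of ones, it gives
$p$ and the values of $\Phi$ on a dense set from a single identity. Thus the
cross norm property, the tensor powers and Pisier's theorem all drop out of
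the argument. The only results we quote in the proofs are Ruan's theorem and
the textbook properties of symmetric norms listed in section \ref{prelim}.

The new point is the direct passage from Ruan's axiom to Bohnenblust's
condition. The rank one map is Ohta's, and the integral formula comes from the
literature on Lieb's concavity theorem. Remarks \ref{credit1} and
\ref{credit2} give precise attributions.

\section{Preliminaries}\label{prelim}

We refer to \cite[Chapter III]{GK} and \cite[Chapter IV]{Bh} for symmetric
norms. An s.n.\ function is a norm $\Phi$ on the finitely supported real
sequences that is invariant under permutations and changes of sign and
satisfies $\Phi(1,0,0,\dots)=1$. It is monotone: $0\le u\le v$ implies
$\Phi(u)\le\Phi(v)$. We write $\Phi_p$ for the $\ell_p$-norm. Finite sequences
are extended by zeros, and $(u,w)$ denotes their concatenation.

The adjoint $\Phi^*(\eta)=\sup\{\sum_j\eta_ju_j:\Phi(u)\le1\}$ is again an
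s.n.\ function, and $\Phi_p^*=\Phi_{p'}$ with $1/p+1/p'=1$. For every
$u\in\mathbb R_+^n$ there is $\eta\in\mathbb R_+^n$ with
\begin{equation}\label{norming}
\Phi^*(\eta)\le1,\qquad\sum_j\eta_ju_j=\Phi(u):
\end{equation}
take a norming functional for $u$ and replace its coordinates by their
absolute values.

For $x\in M_n$, let $\|x\|_\Phi$ be the value of $\Phi$ at the sequence of
singular values of $x$. This is a norm, and
\begin{equation}\label{ideal}
\|\alpha x\beta\|_\Phi\le\|\alpha\|\,\|x\|_\Phi\,\|\beta\|,\qquad
\|x\|_\Phi=\sup_{\|y\|_{\Phi^*}\le1}|\tr(yx)|,
\end{equation}
where $\alpha$ and $\beta$ may be rectangular. We denote the matrix units by
$e_{jk}$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$.

Let $E$ be a Banach space with a norm on each $M_n(E)$, the norm on $M_1(E)$
being the given one. Ruan's theorem \cite[Theorem 3.1]{R} says that $E$ is an
operator space if and only if the following hold for all $T\in M_m(E)$,
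$S\in M_n(E)$, $\alpha\in M_{n\times m}$ and $\beta\in M_{m\times n}$:
\begin{enumerate}
\item[(M1)] $\|T\oplus S\|\le\max\{\|T\|,\|S\|\}$;
\item[(M2)] $\|\alpha T\beta\|\le\|\alpha\|\,\|T\|\,\|\beta\|$.
\end{enumerate}
The inequality opposite to (M1) follows from (M2).

\section{The matrix norms of $H(\Phi)$}\label{basic}

Fix a Hilbert space $H$ with an orthonormal basis $(\xi_i)_{i=1}^\infty$.
Each $T\in M_n(H)$ has the form $\sum_i\xi_i\otimes T_i$, with coefficients
$T_i\in M_n$ such that $\sum_i\|T_i\|^2<\infty$. Put
\[
\rho_T(x)=\sum_iT_ixT_i^*,\qquad
\|T\|_{H(\Phi)}^2=\sup\{\|\rho_T(x)\|_\Phi:x\in M_n,\ \|x\|_\Phi\le1\}.
\]
The coefficients of $T\oplus S$ are $T_i\oplus S_i$. The next lemma is
contained in \cite[Lemma 3.1 and Proposition 3.2]{O}, and we include its
proof.

\begin{lem}\label{positive}
We have
\begin{equation}\label{dual}
\|T\|_{H(\Phi)}^2
=\sup\{\tr(a\rho_T(b)):a,b\ge0,\ \|a\|_{\Phi^*}\le1,\ \|b\|_\Phi\le1\}.
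\end{equation}
Moreover, $H(\Phi)$ is an operator space if and only if it satisfies (M1).
\end{lem}

\begin{proof}
Let $N$ be the right side of \eqref{dual}. By \eqref{ideal}, the left side is
the supremum of $|\tr(y\rho_T(x))|$ over $\|x\|_\Phi\le1$ and
$\|y\|_{\Phi^*}\le1$, so it is at least $N$. For such $x$ and $y$, the singular
value decomposition gives $x=x_1x_2^*$ and $y=y_2y_1^*$ with
$\|x_kx_k^*\|_\Phi\le1$ and $\|y_ky_k^*\|_{\Phi^*}\le1$ for $k=1,2$. Then
$\sum_i\|y_k^*T_ix_k\|_2^2=\tr(y_ky_k^*\rho_T(x_kx_k^*))\le N$, and the
Cauchy--Schwarz inequality yields
\[
|\tr(y\rho_T(x))|=\Big|\sum_i\tr\big((y_1^*T_ix_1)(y_2^*T_ix_2)^*\big)\Big|\le N.
\]
This proves \eqref{dual}.

Since $\tr(a\rho_T(b))=\sum_i\|a^{1/2}T_ib^{1/2}\|_2^2$, formula \eqref{dual}
shows that $\|\cdot\|_{H(\Phi)}$ is a norm on $M_n(H)$, equal to the norm of
$H$ when $n=1$. Axiom (M2) follows from \eqref{ideal} and
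$\rho_{\alpha T\beta}(x)=\alpha\rho_T(\beta x\beta^*)\alpha^*$.
\end{proof}

\section{Direct sums in $H(\Phi_p)$}\label{schatten}

In \eqref{dual} for $T\oplus S$, the matrices $a$ and $b$ need not be block
diagonal. For the Schatten norms, the following lemma removes their
off-diagonal blocks.

\begin{lem}\label{pinch}
Let $0<\theta<1$. Let $a,b\in M_{m+n}$ be positive, with diagonal blocks
$a_1,b_1\in M_m$ and $a_2,b_2\in M_n$. For $x=x_1\oplus x_2\in M_m\oplus M_n$
we have
\[
\tr(a^{1-\theta}xb^\theta x^*)\le
\tr(a_1^{1-\theta}x_1b_1^\theta x_1^*)+\tr(a_2^{1-\theta}x_2b_2^\theta x_2^*).
\]
\end{lem}

\begin{proof}
Put $c=\int_0^\infty s^{-\theta}(1+s)^{-1}\,ds\in(0,\infty)$. We claim that,
for square matrices of any size with $a,b\ge0$ and $x$ arbitrary,
\begin{equation}\label{integral}
c\,\tr(a^{1-\theta}xb^\theta x^*)
=\int_0^\infty\min_{y+z=x}\big\{\tr(ayy^*)+t\tr(bz^*z)\big\}\,
\frac{dt}{t^{1+\theta}}.
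\end{equation}
Both sides are unchanged when $(a,b,x)$ is replaced by $(U^*aU,V^*bV,U^*xV)$
with $U,V$ unitary. So we may take $a=\diag(\alpha_j)$ and $b=\diag(\beta_k)$.
The expression in braces is then
$\sum_{j,k}(\alpha_j|y_{jk}|^2+t\beta_k|z_{jk}|^2)$. Minimizing entry by
entry gives
\[
\sum_{\alpha_j\beta_k>0}\frac{t\alpha_j\beta_k}{\alpha_j+t\beta_k}\,|x_{jk}|^2 .
\]
By the substitution $t=s\alpha_j/\beta_k$, the $(j,k)$ term contributes
$c\,\alpha_j^{1-\theta}\beta_k^\theta|x_{jk}|^2$ to the integral. This proves
\eqref{integral}.

Now let $x=x_1\oplus x_2$, and restrict the minimum to $y=y_1\oplus y_2$ and
$z=z_1\oplus z_2$. This can only increase it. The expression in braces becomes
\[
\sum_{k=1}^2\big\{\tr(a_ky_ky_k^*)+t\tr(b_kz_k^*z_k)\big\},
\]
whose two summands are minimized independently. Integrate and apply
\eqref{integral} to each triple $(a_k,b_k,x_k)$.
\end{proof}

\begin{prop}\label{sufficient}
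For $1\le p\le\infty$, the space $H(\Phi_p)$ satisfies (M1).
\end{prop}

\begin{proof}
In \eqref{dual} we may take $b=I$ if $p=\infty$, and $a=I$ if $p=1$. The
squared norms are then $\|\sum_iT_iT_i^*\|$ and $\|\sum_iT_i^*T_i\|$
respectively, and (M1) is clear.

Let $1<p<\infty$ and $\theta=1/p$, and suppose that $T$ and $S$ have norm at
most one. The positive elements of the unit balls of $\|\cdot\|_{\Phi_p^*}$
and $\|\cdot\|_{\Phi_p}$ are the matrices $a^{1-\theta}$ and $b^\theta$ with
$a,b\ge0$, $\tr a\le1$ and $\tr b\le1$. Apply Lemma \ref{pinch} to
$x=T_i\oplus S_i$ and sum over $i$. Using \eqref{dual} for $T$ and $S$, and
then the arithmetic--geometric mean inequality, we obtain
\begin{align*}
\tr\big(a^{1-\theta}\rho_{T\oplus S}(b^\theta)\big)
&\le\tr\big(a_1^{1-\theta}\rho_T(b_1^\theta)\big)
   +\tr\big(a_2^{1-\theta}\rho_S(b_2^\theta)\big)\\
&\le(\tr a_1)^{1-\theta}(\tr b_1)^\theta+(\tr a_2)^{1-\theta}(\tr b_2)^\theta\\
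&\le(1-\theta)\tr a+\theta\tr b\le1.
\end{align*}
Hence $\|T\oplus S\|_{H(\Phi_p)}\le1$ by \eqref{dual}.
\end{proof}

\begin{rem}\label{credit1}
Lemma \ref{pinch} is a special case of the monotonicity form, due to Uhlmann
\cite[Proposition 17]{U}, of Lieb's concavity theorem \cite{L}. Variational
formulas such as \eqref{integral} go back to Pusz and Woronowicz \cite{PW},
and Kosaki \cite{K} used them to prove Lieb's theorem. Xu \cite[Section 3]{X}
applied the same quadratic minimization to the spaces $H(\Phi_p)$, taking
Pisier's formula as known. Writing the test matrix as $b^{1/p}$ with
$\tr b\le1$ is also the first step of \cite[Lemma 11.28]{KLW}.
\end{rem}

\section{Replacement of blocks in symmetric norms}\label{blocks}

We say that an s.n.\ function $\Phi$ has the \emph{replacement property} if
\[
\Phi(u)=\Phi(v)\quad\Longrightarrow\quad\Phi(u,w)=\Phi(v,w)
\]
for all finite sequences $u,v,w$ of nonnegative numbers.

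\begin{lem}\label{replace}
If $H(\Phi)$ satisfies (M1), then $\Phi$ has the replacement property.
\end{lem}

\begin{proof}
After adding zeros and rescaling, we may assume that $u,v,w\in\mathbb R_+^n$
and $\Phi(u)=\Phi(v)=1$, the case $u=v=0$ being trivial. Choose $\eta$ as in
\eqref{norming}, and regard all these vectors as diagonal matrices. Let
$T\in M_n(H)$ have the $n^2$ coefficients $\sqrt{v_j\eta_k}\,e_{jk}$, its other
coefficients being zero, and let $S=\xi_1\otimes I_n$. Then
\[
\rho_T(x)=\tr(\eta x)\,v,\qquad\rho_S(x)=x.
\]
Both maps are contractions for $\|\cdot\|_\Phi$, so (M1) says that
$\rho_{T\oplus S}$ is a contraction too. It sends $u\oplus w$ to $v\oplus w$,
whence $\Phi(v,w)\le\Phi(u,w)$. Exchanging $u$ and $v$ gives equality.
\end{proof}

\begin{lem}\label{lp}
If $\Phi$ has the replacement property, then $\Phi=\Phi_p$ for some
$1\le p\le\infty$.
\end{lem}

\begin{proof}
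Let $f(k)=\Phi(1,\dots,1)$, with $k$ ones. The function $f$ is nondecreasing,
and $f(2)=2^\theta$ for some $0\le\theta\le1$. A block of $k$ ones has the
same norm as the single number $f(k)$. Replacing blocks one at a time, we get
\begin{equation}\label{key}
f(k_1+\dots+k_m)=\Phi\big(f(k_1),\dots,f(k_m)\big)
\qquad(k_1,\dots,k_m\in\mathbb N).
\end{equation}

Taking all $k_j$ equal gives $f(mk)=f(m)f(k)$. If $2^l\le k^r<2^{l+1}$, then
both $f(k)^r$ and $k^{\theta r}$ lie in $[2^{\theta l},2^{\theta(l+1)}]$. Thus
$1/2\le(f(k)/k^\theta)^r\le2$ for every $r\in\mathbb N$, and so
$f(k)=k^\theta$.

If $\theta=0$, monotonicity gives
$\Phi_\infty\le\Phi\le f(m)\Phi_\infty=\Phi_\infty$ on $\mathbb R^m$. If
$\theta=1/p>0$, then \eqref{key} says that $\Phi$ and $\Phi_p$ agree at all
vectors $(k_1^{1/p},\dots,k_m^{1/p})$. The positive multiples of these vectors
are dense in $\mathbb R_+^m$, so $\Phi=\Phi_p$.
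\end{proof}

\begin{thm}[Ohta]\label{main}
For an s.n.\ function $\Phi$, the m.c.n.\ space $H(\Phi)$ is an operator space
if and only if $\Phi=\Phi_p$ for some $1\le p\le\infty$.
\end{thm}

\begin{proof}
By Lemma \ref{positive}, being an operator space is equivalent to (M1). This
axiom holds for $\Phi_p$ by Proposition \ref{sufficient}, and it forces
$\Phi=\Phi_p$ by Lemmas \ref{replace} and \ref{lp}.
\end{proof}

\begin{rem}\label{credit2}
Lemma \ref{lp} is the symmetric case of Bohnenblust's characterization of
$L_p$-norms \cite{Bo}, proved by the classical argument. The step from
multiplicativity of $f$ to $f(k)=k^\theta$ is folklore and also occurs in
\cite{AN}. The map $x\mapsto\tr(\eta x)v$ is taken from the proof of
\cite[Theorem 3.5]{O}. There it is combined with copies of itself, which gives
information about tensor products. Combining it with the identity gives
\eqref{key} for \emph{unequal} $k_j$, and this is why no tensor powers are
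needed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AN} G. Aubrun and I. Nechita,
\emph{The multiplicative property characterizes $\ell_p$ and $L_p$ norms},
Confluentes Math. \textbf{3} (2011), 637--647.

\bibitem{Bh} R. Bhatia, \emph{Matrix analysis},
Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{Bo} F. Bohnenblust,
\emph{An axiomatic characterization of $L_p$-spaces},
Duke Math. J. \textbf{6} (1940), 627--640.

\bibitem{DJKR} I. Devetak, M. Junge, C. King and M. B. Ruskai,
\emph{Multiplicativity of completely bounded $p$-norms implies a new
additivity result}, Comm. Math. Phys. \textbf{266} (2006), 37--63.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n,
\emph{Introduction to the theory of linear nonselfadjoint operators},
Transl. Math. Monographs 18, Amer. Math. Soc., 1969.

\bibitem{KLW} S. Khatri, L. Lami and M. M. Wilde,
\emph{Principles of quantum communication theory: a modern approach},
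arXiv:2011.04672.

\bibitem{K} H. Kosaki,
\emph{Interpolation theory and the Wigner--Yanase--Dyson--Lieb concavity},
Comm. Math. Phys. \textbf{87} (1982), 315--329.

\bibitem{L} E. H. Lieb,
\emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture},
Adv. Math. \textbf{11} (1973), 267--288.

\bibitem{MP} D. B. Mathes and V. I. Paulsen,
\emph{Operator ideals and operator spaces},
Proc. Amer. Math. Soc. \textbf{123} (1995), 1763--1772.

\bibitem{O} T. Ohta,
\emph{Hilbertian matrix cross normed spaces arising from normed ideals},
Illinois J. Math. \textbf{53} (2009), 1--24. Statement numbers refer to
arXiv:math/0607795.

\bibitem{P} G. Pisier,
\emph{The operator Hilbert space $OH$, complex interpolation and tensor norms},
Mem. Amer. Math. Soc. \textbf{122} (1996), no.~585.

\bibitem{PW} W. Pusz and S. L. Woronowicz,
\emph{Functional calculus for sesquilinear forms and the purification map},
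Rep. Math. Phys. \textbf{8} (1975), 159--170.

\bibitem{R} Z.-J. Ruan, \emph{Subspaces of $C^*$-algebras},
J. Funct. Anal. \textbf{76} (1988), 217--230.

\bibitem{U} A. Uhlmann,
\emph{Relative entropy and the Wigner--Yanase--Dyson--Lieb concavity in an
interpolation theory}, Comm. Math. Phys. \textbf{54} (1977), 21--32.

\bibitem{X} Q. Xu,
\emph{Embedding of $C_q$ and $R_q$ into noncommutative $L_p$-spaces,
$1\le p<q\le2$}, Math. Ann. \textbf{335} (2006), 109--131.

\end{thebibliography}
\end{document}
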